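# Dark Solitons, Four-Wave Mixing and Growth of Sobolev Norms in the Coupled Generalized Nonlinear Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the four-wave mixing parameter $b$ controls the long-time behaviour of dark-dark solitons, and of finite-energy waves on their background, in the defocusing coupled generalized nonlinear Schrödinger (CGNLS) system. We prove that all these waves exist globally for every $b$. Their gradients stay bounded in $L^2$ for all data if and only if $|b|^2<ac$, where $a$ and $c$ are the phase modulation coefficients. For $|b|^2>ac$ the gradient grows at most like $t$, and for generic data it reaches $t/(\log t)^{16}$ along a sequence of times. At $|b|^2=ac$ the generic growth exponent lies between $1/3$ and $1/2$. In particular every dark-dark soliton is unstable when $|b|^2\ge ac$, although the system is integrable and the background is linearly stable.

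## I. Introduction

This paper deals with the evolution of perturbed dark-dark solitons of the defocusing CGNLS system [1,2]

$$
\begin{aligned}
&ip_t+p_{xx}=2\mathcal Q\,p,\qquad iq_t+q_{xx}=2\mathcal Q\,q,\\
&\mathcal Q=a|p|^2+c|q|^2-bpq^*-b^*qp^* .
\end{aligned}\tag{1}
$$

Here $a,c>0$ measure phase modulation and $b\in\mathbb C$ measures four-wave mixing. Vishnu Priya, Senthilvelan and Lakshmanan [2] constructed the dark-dark solitons of (1), together with breathers and rogue waves of its focusing counterpart, and studied their dependence on $b$. Their profiles involve only $\operatorname{Re}b$. We show that the fate of nearby solutions is decided by $|b|$, and we find how fast these solutions can grow.

It is known that a linear change of the fields reduces the CGNLS system to models of Manakov type [3], whose dark $N$-solitons were found in [4]. For the defocusing Manakov model on a nonzero background, inverse scattering and long-time asymptotics are available [5,6]. Kowalczyk, Mederski and Miranda [7] recently proved global well-posedness and orbital stability of dark solitons for a class of defocusing systems which contains that model. These results on the Cauchy problem correspond to $|b|^2<ac$. For $|b|^2>ac$ the kinetic energy is indefinite. To our knowledge, neither global existence nor a growth rate was known in this regime.

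Growth of Sobolev norms is impossible for the scalar defocusing equation, which has coercive conserved energies [8]. It occurs for the integrable Szegő and Calogero–Moser equations [9,10], whose nonlinearities are nonlocal. Finite growth has been found for a non-integrable cubic Schrödinger system on the circle [11]. System (1) turns out to be a local, integrable, cubic system with unbounded orbits, and for $|b|^2>ac$ their growth exponent can be found exactly.

Our upper bound combines a low-regularity conservation law, in the spirit of [8,12], with the interaction Morawetz identity [13]. The lower bound exploits a three-wave resonance. For pairs of infinite plane waves, such resonances produce the known passband modulation instability [14,15]. We localize the resonance and send its wave number to infinity while the perturbation tends to zero. This step uses a normal form of Gustafson, Nakanishi and Tsai [16] and an instability argument of Guo–Strauss type [17]. The passage to generic unbounded orbits is a Baire argument, as in [9,18].

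The paper is arranged as follows. Section II reduces the system and states the results. Section III proves global existence and the upper bounds. Section IV constructs small solutions which convert long waves into short waves, and Sec. V obtains unbounded solutions from them. Section VI contains the conclusions. A conservation law is verified in the Appendix.

## II. Defocusing case: Dark solitons and the threshold

The solitons of [2] sit on a plane wave with real amplitudes $\tau_1,\tau_2$ and a common wave number, which a Galilean boost sets to zero. They exist when

$$\mu=a\tau_1^2+c\tau_2^2-2\tau_1\tau_2\operatorname{Re}b>0,$$

and we assume this throughout. Put $\Delta=ac-|b|^2$ and $\sigma=\operatorname{sgn}\Delta\in\{1,0,-1\}$. Let $d=|\Delta|^{1/2}$ if $\Delta\ne0$, and $d=1$ otherwise. Define

$$
u=\frac{e^{2i\mu t}}{\mu}\big[(a\tau_1-b\tau_2)p+(c\tau_2-b^*\tau_1)q\big],\qquad
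v=\frac{d\,e^{2i\mu t}}{\mu}(\tau_1q-\tau_2p).
$$

This map is invertible, and the Gram determinant identity for the form $\mathcal Q$ gives $\mathcal Q=\mu(|u|^2+\sigma|v|^2)$. With $\sqrt\mu\,x$ and $\mu t$ as new variables, $\mathbf u=(u,v)$ satisfies

$$i\mathbf u_t+\mathbf u_{xx}=2V\mathbf u,\qquad V=|u|^2+\sigma|v|^2-1. \tag{2}$$

Up to phase and translation, the dark-dark solitons become

$$u=i\beta+\sqrt{1-\beta^2}\,\tanh\!\big(\sqrt{1-\beta^2}\,(x-2\beta t)\big),\qquad v=0,\qquad |\beta|<1. \tag{3}$$

The linearization of (2) about (3), or about the background $(1,0)$, does not contain $\sigma$. On the background the dispersion laws are $\omega^2=k^2(k^2+4)$ for $u$ and $\omega=k^2$ for $v$, so there is no modulation instability.

Fix a smooth function $u_*$ such that $u_*'$ and $|u_*|^2-1$ lie in $H^\infty=\bigcap_nH^n(\mathbb R)$. The profiles (3) are examples. We write $\|\cdot\|_r$ for the $L^r(\mathbb R)$ norm and set

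$$\mathcal X=(u_*,0)+H^1\times H^1,\qquad \mathcal N(\mathbf u)=\|\mathbf u_x\|_2+\|V\|_2+\|v\|_2 .$$

Every $\mathbf u$ with $\mathcal N(\mathbf u)<\infty$ belongs to such a space, as one sees by mollifying $u$. A bound on $\mathcal N$ gives a bound on $\|\mathbf u\|_\infty$: apply $\|f\|_\infty^2\le\|f\|_2\|f_x\|_2$ to $v$ and then to $|u|^2-1$.

**Theorem 1.** *Every $\mathbf u_0\in\mathcal X$ generates a unique solution $\mathbf u\in C(\mathbb R;\mathcal X)$ of (2), and $\mathbf u_0\mapsto\mathbf u(t)$ is continuous. Let $\gamma=0,\frac12,1$ for $|b|^2<ac$, $|b|^2=ac$, $|b|^2>ac$, respectively. Then*

$$\mathcal N(\mathbf u(t))\le C(1+|t|)^{\gamma},\qquad \|v(t)\|_{H^s}\le C(1+|t|)^{\gamma s}\quad(0\le s\le1),$$

*where $C$ depends only on an upper bound for $\mathcal N(\mathbf u_0)$.*

**Theorem 2.** *Let $|b|^2\ge ac$. There are a constant $c_1>0$ and a dense $G_\delta$ subset of $\mathcal X$ with the following property. Each solution starting in this set has a sequence $t_n\to\infty$ such that, for all $0<s\le1$,*

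$$
\|v(t_n)\|_{H^s}\ge c_1\begin{cases}t_n^{\,s}\,(\log t_n)^{-9s-7},&|b|^2>ac,\\[2pt] t_n^{\,s/3}\,(\log t_n)^{-7},&|b|^2=ac.\end{cases}
$$

Thus the exponent in Theorem 1 is optimal for $|b|^2>ac$, for every $0<s\le 1$.

Taking for $u_*$ the profile (3), we find that for $|b|^2\ge ac$ every dark-dark soliton has arbitrarily small $H^1$ perturbations with unbounded $\|p_x\|_2+\|q_x\|_2$. This norm is invariant under translations and phase rotations, so the soliton is orbitally unstable in the energy space. For example, take $a=c=\tau_1=\tau_2=1$ and $b$ imaginary. The solitons do not depend on $b$ at all, yet unbounded solutions appear near them exactly when $|b|\ge1$.

## III. Global existence and upper bounds

The spaces $H^n$, $n\ge1$, are algebras. The standard contraction argument therefore gives a unique local solution in $\mathcal X$, with continuous dependence on the data and persistence of higher regularity. The solution continues as long as $\|\mathbf u-(u_*,0)\|_{H^1}$ stays finite.

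From (2), $\frac{d}{dt}\|u-u_*\|_2\le\|u_*''\|_2+2\|u_*\|_\infty\|V\|_2$. The quantities

$$\|v\|_2,\qquad E=\int\big(|u_x|^2+\sigma|v_x|^2+V^2\big)\,dx$$

are conserved. Hence Theorem 1 follows, by approximation, interpolation and time reversal, once the bound on $\mathcal N$ is proved for $t\ge0$ and for solutions in $(u_*,0)+H^\infty$. For $\sigma=1$ this bound is immediate from $E$. The argument below covers the other two cases.

### A. Riccati variable

Write $\langle\mathbf a,\mathbf b\rangle=a_1^*b_1+\sigma a_2^*b_2$, and let $|\mathbf a|$ be the Euclidean norm. For $\kappa\ge1$ put

$$\mathfrak m=\sup_x\int_x^{x+1/\kappa}|\mathbf u|\,dy .$$

We assume $\mathfrak m\le\delta$, where $\delta\le1/8$ is a small absolute constant. All constants in this subsection are absolute. Consider

$$\Gamma_x+\kappa\Gamma=\mathbf u-\rho\,\Gamma,\qquad \rho=\langle\mathbf u,\Gamma\rangle,\qquad \Gamma=(\Gamma_1,\Gamma_2). \tag{4}$$

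The convolution of $|\mathbf u|$ with $e^{-\kappa x}1_{x>0}$ is at most $2\mathfrak m$. So the integral form of (4) is a contraction of the unit ball of $L^\infty$. Its fixed point depends smoothly on $\mathbf u\in L^\infty$ and obeys

$$\|\Gamma\|_\infty\le4\mathfrak m,\qquad \kappa\|\Gamma\|_\infty+\|\Gamma_x\|_\infty\le6\|\mathbf u\|_\infty .$$

We also have $\int_y^x|\mathbf u|\le\delta(1+\kappa(x-y))$ for $y<x$. Gronwall's inequality then shows, for any bounded $Z$, that

$$|Z_x+\kappa Z|\le2|\mathbf u||Z|+|S|\quad\Longrightarrow\quad |Z(x)|\le C\int_{-\infty}^xe^{-\kappa(x-y)/2}|S(y)|\,dy. \tag{5}$$

Apply (5) to $Z=\Gamma_x$ and to $Z=\Gamma_2$. It follows that $\Gamma_x\to0$ as $|x|\to\infty$ and that

$$\kappa\|\Gamma_x\|_2\le C\|\mathbf u_x\|_2,\qquad \kappa\|\Gamma_2\|_2\le C\|v\|_2. \tag{6}$$

Next we express $\mathbf u$ through $\Gamma$. Set $g=\langle\Gamma,\Gamma\rangle$, $f=g/(1-g)$ and $J=\operatorname{Im}\langle\Gamma,\Gamma_x\rangle$. Pairing $\mathbf u=\Gamma_x+(\kappa+\rho)\Gamma$ with $\Gamma$ gives $\rho^*=\frac12g_x+iJ+(\kappa+\rho)g$. Therefore

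$$\kappa+\rho=\frac{\kappa+g_x/2}{1-g}-\frac{iJ}{1+g},\qquad 
\mathbf u=\frac{\kappa\Gamma}{1-g}+\Gamma_x+O(|\Gamma|^2|\Gamma_x|). \tag{7}$$

Let $f_0\in(0,\kappa^{-2})$ solve $\kappa^2(f_0+f_0^2)=1$. Expanding $\langle\mathbf u,\mathbf u\rangle$ by the first formula in (7), we obtain

$$V=\langle\Gamma_x,\Gamma_x\rangle+r+\kappa f_x+\kappa^2(f-f_0)(1+f+f_0), \tag{8}$$

where

$$r=\frac{(2-g)g_x^2}{4(1-g)^2}-\frac{(2+g)J^2}{(1+g)^2}=O(|\Gamma|^2|\Gamma_x|^2).$$

By (6) and (8), $f-f_0\in H^1$ and

$$\kappa^2\|f-f_0\|_2\le C\|V\|_2+C(1+\|\mathbf u\|_\infty)\|\mathbf u_x\|_2. \tag{9}$$

Since $\operatorname{Re}\rho=\kappa f-\frac12\partial_x\log(1-g)$, Eq. (8) can be rearranged as

$$V-\kappa(1+2f_0)(\operatorname{Re}\rho-\kappa f_0)=\langle\Gamma_x,\Gamma_x\rangle+r+\kappa^2(f-f_0)^2+\partial_xG(g), \tag{10}$$

with $G=\kappa f+\frac\kappa2(1+2f_0)\log(1-g)$. The left side satisfies a local conservation law, because

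$$V_t=-2\partial_x\operatorname{Im}\langle\mathbf u,\mathbf u_x\rangle,\qquad 
\operatorname{Re}\rho_t=\partial_x\operatorname{Im}\big(\kappa\rho+\langle\mathbf u_x,\Gamma\rangle\big). \tag{11}$$

The first identity follows directly from (2), and the second is proved in the Appendix.

Both fluxes are bounded on compact time intervals and vanish as $|x|\to\infty$. Also $g$ has the same limit at $\pm\infty$. Integrating over $[-R,R]$ and letting $R\to\infty$, we conclude that

$$F=\int\big[\langle\Gamma_x,\Gamma_x\rangle+r+\kappa^2(f-f_0)^2\big]dx$$

is conserved while $\mathfrak m\le\delta$.

The mass of $v$ compensates for the indefinite part of $F$. Indeed, (6) and the second component of (7) give $\|\Gamma_{2x}\|_2\le C\|v\|_2+C\delta^2\|\Gamma_x\|_2$. For small $\delta$ it follows that

$$N:=\|\Gamma_x\|_2^2+\kappa^2\|f-f_0\|_2^2+\kappa^2\|\Gamma_2\|_2^2\le2F+C\|v\|_2^2,\qquad |F|\le CN. \tag{12}$$

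### B. Uniform bound at the $L^2$ level

For the rest of this section, constants depend on an upper bound for $\mathcal N(\mathbf u_0)$. For large $\kappa$ we have $\mathfrak m(0)\le\|\mathbf u_0\|_\infty/\kappa\le\delta/2$. By (6) and (9), $N(0)\le C$ uniformly in $\kappa$. So (12) gives $N(t)\le C$, uniformly in $\kappa$, as long as $\mathfrak m(t)\le\delta$.

During that time,

$$\|\Gamma_2\|_\infty^2+\|f-f_0\|_\infty^2\le CN/\kappa .$$

Since $|\Gamma|^2\le|g|+2|\Gamma_2|^2$, we get $\|\Gamma\|_\infty\le C\kappa^{-1/4}$. Then (7) yields

$$\mathfrak m\le C\|\Gamma\|_\infty+C\kappa^{-1/2}\|\Gamma_x\|_2\le C\kappa^{-1/4}.$$

Fix $\kappa$ so large that the right side is below $\delta/2$. By continuity, $\mathfrak m\le\delta$ and $N\le C$ on the whole interval of existence.

The function $u_1=\kappa\Gamma_1/(1-g)$ satisfies

$$|u_1|^2-1=\kappa^2(f-f_0)(1+f+f_0)-\frac{\sigma\kappa^2|\Gamma_2|^2}{(1-g)^2}.$$

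Let $\tilde u$ be the convolution of $u_1$ with a fixed mollifier. By (7) and the bound on $N$, at any time $t_0$,

$$\|\tilde u\|_\infty+\|\tilde u_{xx}\|_2+\big\||\tilde u|^2-1\big\|_2+\|u-\tilde u\|_2\le C. \tag{13}$$

Freeze $\tilde u$ at $t_0$ and put $\mathbf r=(u-\tilde u,v)$. Then $i\mathbf r_t+\mathbf r_{xx}=2V\mathbf u-(\tilde u_{xx},0)$, and

$$\|\mathbf u\|_\infty\le C(1+\|\mathbf r\|_\infty),\qquad \|V\|_2\le C(1+\|\mathbf r\|_2)(1+\|\mathbf r\|_\infty).$$

Let $\mathcal S=\|\mathbf r\|_{L^\infty_tL^2_x}+\|\mathbf r\|_{L^4_tL^\infty_x}$ on $[t_0,t_0+\tau]$, with $\tau\le1$. The Strichartz inequality [19] bounds $\mathcal S$ by a constant times the sum of $\|\mathbf r(t_0)\|_2$ and the $L^1_tL^2_x$ norm of the forcing. Hence

$$\mathcal S\le C+C\tau^{1/2}(1+\mathcal S)^3 .$$

By continuity, $\mathcal S\le C$ for a fixed small $\tau$ independent of $t_0$. Summing over time intervals, we arrive at

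$$\int_0^T\big(\|\mathbf u\|_\infty^2+\|V\|_2^2\big)\,dt\le C(1+T). \tag{14}$$

### C. Growth of the gradient

Let $n=|v|^2$, $j=2\operatorname{Im}(v^*v_x)$ and $j_u=2\operatorname{Im}(u^*u_x)$. Equation (2) gives

$$n_t+j_x=0,\qquad j_t+(4|v_x|^2-n_{xx})_x=-4nV_x .$$

Put $\nu=\int_{-\infty}^xn$ and $I=\int\nu j\,dx$. Using $4n|v_x|^2-j^2=n_x^2$, we find the interaction Morawetz identity

$$\frac{dI}{dt}=2\|n_x\|_2^2+4\int V(n^2+\nu n_x)\,dx .$$

We have $\|\nu\|_\infty=\|n\|_1\le C$ and $\|n\|_4^2\le C\|n\|_1\|n_x\|_2$. Thus $dI/dt\ge\|n_x\|_2^2-C\|V\|_2^2$.

Define

$$K=1+\sup_{[0,T]}\|v_x\|_2^2,\qquad K_0=1+\sup_{[0,T]}\big(\|u_x\|_2^2+\|V\|_2^2\big),\qquad T_1=1+T.$$

Conservation of $E$ gives $K_0\le CK$ for $\sigma=-1$ and $K_0\le C$ for $\sigma=0$. Since $|I|\le CK^{1/2}$, the bound (14) implies

$$\int_0^T\|n_x\|_2^2\,dt\le C(K^{1/2}+T_1),\qquad \int_0^T\|j_u\|_2^2\,dt\le CK_0T_1. \tag{15}$$

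From the equation for $v$, $\frac d{dt}\int(|v_x|^2+2Vn)=2\int V_tn$. Here $V_t=-\partial_xj_u+\sigma n_t$, so

$$\frac d{dt}\int\big(|v_x|^2+2Vn-\sigma n^2\big)\,dx=2\int j_un_x\,dx .$$

As $\|n\|_2\le CK^{1/4}$, the last two terms on the left are $O(K^{3/4})$. Integrating in time and using (15), we obtain

$$K\le CK^{3/4}+C(K_0T_1)^{1/2}(K^{1/2}+T_1)^{1/2}.$$

This gives $K\le CT_1^2$ for $\sigma=-1$ and $K\le CT_1$ for $\sigma=0$. Theorem 1 is proved.

## IV. Short waves from long waves

Let $\sigma\in\{-1,0\}$. For large $k$ put

$$\omega=k\sqrt{k^2+4},\qquad \eta=\tfrac12\big(\sqrt{k^2+4}-k\big)\le1/k .$$

Then

$$\omega=(k+\eta)^2-\eta^2=k^2+2k\eta. \tag{16}$$

So a long $v$ wave of wave number $\eta$ resonates with a $u$ wave of wave number $k$ and a short $v$ wave of wave number $k+\eta$. For $\sigma=-1$ the $v$ waves carry negative energy, and the long wave can decay into the other two. We turn this into the following statement, in which $\Pi_k$ is the Fourier projection onto $|\xi|\ge k/2$.

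**Proposition.** *There is $c_0>0$ such that, for all large $k$, Eq. (2) has a solution $\mathbf u^k=(u^k,v^k)$ with*

$$\|\mathbf u^k(0)-(1,0)\|_{H^1}\le C(\log k)^{-2},\qquad \|\Pi_kv^k(T_k)\|_2\ge c_0(\log k)^{-7}.$$

*Here $T_k=\frac12k(\log k)^9$ for $\sigma=-1$ and $T_k=\frac12k^3$ for $\sigma=0$.*

### A. Two-scale equations

Let $h=(\log k)^{-2}$ and $T=T_k$. Take $\varepsilon=h^4/k$ if $\sigma=-1$ and $\varepsilon=k^{-3}$ if $\sigma=0$. Then $2\varepsilon T$ equals $\log k$ and $1$, respectively. Set

$$\lambda=\varepsilon h,\qquad \ell=k/\lambda,\qquad \alpha(t)=\varepsilon h^2e^{2\varepsilon(t-T)} .$$

On $[0,T]$,

$$\varepsilon h^2/k\le\alpha\le\lambda h,\qquad \lambda T\le1/\log k. \tag{17}$$

All constants in this section are independent of $k$.

We seek a solution in the form

$$u=U+w_1+iw_2,\qquad v=e^{i(\eta x-\eta^2t)}(P+y_1+iy_2).$$

The real fields $W=(w_1,w_2,y_1,y_2)$ are functions of $t$ and of $(\theta,X)\in\mathbb T\times\mathbb R$, evaluated at $\theta=kx$, $X=x/\ell$. The long wave is given by

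$$P=\varepsilon e^{-h^2X^2},\qquad U=(1-\sigma P^2)^{1/2}.$$

The derivative $\partial_x$ becomes $D=k\partial_\theta+\ell^{-1}\partial_X$. Its symbol is $i\xi$, where $\xi=km+\Xi/\ell$ and $(m,\Xi)$ is dual to $(\theta,X)$. Equation (2) holds provided

$$
\begin{aligned}
w_{1t}&=-D^2w_2+2Vw_2,\\
w_{2t}&=D^2w_1-2V(U+w_1)+D^2U,\\
y_{1t}&=-D^2y_2-2\eta Dy_1+2Vy_2-2\eta DP,\\
y_{2t}&=D^2y_1-2\eta Dy_2-2V(P+y_1)+D^2P,
\end{aligned}\tag{18}
$$

where $V=2Uw_1+2\sigma Py_1+w_1^2+w_2^2+\sigma(y_1^2+y_2^2)$.

Let $\|\Phi\|^2=\sum_{i+j\le2}\|\partial_\theta^i\partial_X^j\Phi\|^2_{L^2(\mathbb T\times\mathbb R)}$. This is an algebra norm, and $O(\cdot)$ will refer to it. The constant-coefficient differential part of (18) generates a unitary group. Hence $H^\infty$ data give a smooth solution, which continues while $\|W\|$ is bounded.

Multiplication by $P$ has operator norm at most $\varepsilon(1+Ch)$, and multiplication by $U-1$ has norm at most $C\varepsilon^2$. By (17), the source terms satisfy

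$$\|D^2U\|+\|\eta DP\|+\|D^2P\|\le\frac{C\varepsilon}{k\ell}=\frac{C\varepsilon^2h}{k^2}\le C\lambda\alpha. \tag{19}$$

### B. Linear growth

Write $\Lambda^2=4-D^2$. For $Y=(z,w_2,y_1,y_2)$, define the linear system $Y_t=\mathcal LY$ by

$$
\begin{aligned}
z_t&=-D^2w_2,& w_{2t}&=-\Lambda^2z-4\sigma Py_1,\\
y_{1t}&=-D^2y_2-2\eta Dy_1,\qquad& y_{2t}&=D^2y_1-2\eta Dy_2-4Pz .
\end{aligned}\tag{20}
$$

Let $M$ be the Fourier multiplier $[(4+\xi^2)/(\lambda^2+\xi^2)]^{1/2}$, so that $1\le M\le2/\lambda$. Put

$$\|Y\|_*^2=\|Mz\|^2+\|w_2\|^2+\|y_1\|^2+\|y_2\|^2 .$$

We estimate $(Y,\mathcal LY)_*$ in three parts.

(i) The terms $-D^2w_2$ and $-\Lambda^2z$ contribute $-\lambda^2(M^2z,w_2)\le\lambda\|Y\|_*^2$.

(ii) The constant-coefficient terms in $y_1,y_2$ are skew and contribute nothing.

(iii) The terms with $P$ contribute at most $4\varepsilon(1+Ch)(\|w_2\|\|y_1\|+\|z\|\|y_2\|)$.

Therefore

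$$(Y,\mathcal LY)_*\le(2\varepsilon+C\lambda)\|Y\|_*^2. \tag{21}$$

The precise rate $2\varepsilon$ matters, because it is also the growth rate of $\alpha$.

We now construct an approximate solution of (20). Let $A(t),B(t)$ solve

$$A'=-2i\sigma\varepsilon B,\qquad B'=-2i\varepsilon A .$$

For $\sigma=-1$ take $A=\alpha$ and $B=-i\alpha$. For $\sigma=0$ take $A=\alpha(0)$ and $B=-2i\varepsilon t\,\alpha(0)$. In both cases $|A|,|B|\le\alpha$ and $|B(T)|\ge\varepsilon h^2/e$.

Fix a real Schwartz function $\varphi\ne0$ whose Fourier transform is supported in $[-1,1]$, and put

$$Y^a=\varphi(X)\operatorname{Re}\left[\Big(A,\ \frac{A'-i\omega A}{k^2},\ B,\ \frac{B'-ik^2B}{k^2}\Big)e^{i(\theta-\omega t)}\right].$$

Then $\|Y^a\|\le C_1\alpha$ for a constant $C_1$.

In $Y^a_t-\mathcal LY^a$, the terms in which $D$ falls on $\varphi$ are $O(\alpha k/\ell)=O(\lambda\alpha)$. By (16), the remaining terms cancel in the first and third components. In the second and fourth components they equal $\varphi\operatorname{Re}[\,\cdot\,e^{i(\theta-\omega t)}]$ with the coefficients

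$$\frac{A''}{k^2}+4\sigma\Big(P-\frac{\varepsilon\omega}{k^2}\Big)B,\qquad \frac{B''}{k^2}+4(P-\varepsilon)A .$$

These terms are also $O(\lambda\alpha)$, since $\omega/k^2=1+O(k^{-2})$ and $\|(P-\varepsilon)\varphi\|\le C\varepsilon h$. The first component has its spectrum in $|m|=1$, $|\Xi|\le1$, where $M\le2$. Hence

$$\|Y^a_t-\mathcal LY^a\|_*\le C\lambda\alpha. \tag{22}$$

### C. Nonlinear terms

Solve (18) with $W(0)=Y^a(0)$, and consider a subinterval $[0,T']$ of $[0,T]$ on which $\|W\|\le4C_1\alpha$. There $V=2w_1+O(\varepsilon\alpha)$, and by (17) and (19)

$$
\begin{aligned}
w_{1t}&=-D^2w_2+4w_1w_2+O(\varepsilon\alpha^2),\\
w_{2t}&=-\Lambda^2w_1-4\sigma Py_1+O(\lambda\alpha),\\
y_{1t}&=-D^2y_2-2\eta Dy_1+O(\lambda\alpha),\\
y_{2t}&=D^2y_1-2\eta Dy_2-4Pw_1+O(\lambda\alpha).
\end{aligned}\tag{23}
$$

The term $4w_1w_2$ is too large to be multiplied by $M$, so we remove it as in [16]. Let $\mathcal B$ be the bilinear Fourier multiplier with symbol $2/(4+\xi_1^2+\xi_2^2)$. This symbol and its product with $4+(\xi_1+\xi_2)^2$ are bounded. The Fourier proof of the algebra property therefore gives

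$$\|\mathcal B(\Phi_1,\Phi_2)\|+\|\Lambda^2\mathcal B(\Phi_1,\Phi_2)\|\le C\|\Phi_1\|\|\Phi_2\| .$$

Define

$$z=w_1+\mathcal B(w_2,w_2)-\mathcal B(w_1,w_1).$$

By the choice of symbol, $-2\mathcal B(\Lambda^2w_1,w_2)+2\mathcal B(w_1,D^2w_2)=-4w_1w_2$. Moreover $w_{2t}+\Lambda^2w_1$ and $w_{1t}+D^2w_2$ are both $O(\varepsilon\alpha)$. Consequently

$$z_t=-D^2w_2+O(\varepsilon\alpha^2),\qquad \varepsilon\alpha^2\le\lambda^2\alpha .$$

Replacing $w_1$ by $z$ in the last three equations of (23) costs $O(\alpha^2)$, which is $O(\lambda\alpha)$. Since $M\le2/\lambda$, the vector $Y=(z,w_2,y_1,y_2)$ satisfies

$$\|Y_t-\mathcal LY\|_*\le C\lambda\alpha,\qquad \|Y(0)-Y^a(0)\|_*\le C\alpha(0)^2/\lambda\le Ch\,\alpha(0).$$

Combining this with (21), (22) and Gronwall's inequality, we get $\|Y-Y^a\|_*\le Ce^{C\lambda T}(h+\lambda T)\alpha$. By (17) and $\|Y-W\|\le C\alpha^2$,

$$\|W-Y^a\|\le\frac{C\alpha}{\log k}. \tag{24}$$

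For large $k$ this improves the assumed bound to $\|W\|\le2C_1\alpha$. Hence the solution exists and satisfies (24) on all of $[0,T]$.

### D. Return to the line

For $\phi(x)=\Phi(kx,x/\ell)$, the Sobolev inequality in $\theta$ gives

$$\|\phi\|_2\le C\ell^{1/2}\|\Phi\|,\qquad \|\phi_x\|_2\le Ck\ell^{1/2}\|\Phi\| .$$

We have therefore obtained a solution of (2) in $(1,0)+H^1\times H^1$.

At $t=T$, Eq. (24) shows that $y_1+iy_2$ differs from $B(T)\varphi(x/\ell)e^{i(kx-\omega T)}$ by at most $C\varepsilon h^2\ell^{1/2}/\log k$ in $L^2$. After multiplication by $e^{i\eta x}$, this main term has its spectrum in $\xi\ge k/2$. The long wave contributes only

$$\|\Pi_k(e^{i\eta x}P)\|_2\le\frac2k\|(e^{i\eta x}P)_x\|_2\le\frac{C\varepsilon}{k^2}(\ell/h)^{1/2}.$$

Thus, for large $k$ and some $c_0>0$,

$$\|\Pi_kv(T)\|_2\ge c_0h^2\,\varepsilon\ell^{1/2}. \tag{25}$$

For $\sigma=-1$ we have $\varepsilon\ell^{1/2}=h^{3/2}$, so the right side of (25) equals $c_0(\log k)^{-7}$. Initially the $H^1$ norms of $P$ and $U-1$ are at most $C\varepsilon(\ell/h)^{1/2}=Ch$. The $H^1$ norm of $W$ is at most $Ck\ell^{1/2}\alpha(0)=Ch^{7/2}$. This proves the Proposition for $\sigma=-1$.

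For $\sigma=0$ we have $U=1$ and $\|u(0)-1\|_{H^1}\le Ck\ell^{1/2}\varepsilon h^2=Ch^{3/2}$. Since $B(0)=0$, we also have $\|v(0)\|_{H^1}\le C\varepsilon(\ell/h)^{1/2}$. In this case $V$ does not contain $v$, so we may multiply $v$ by the constant $h^{3/2}/(\varepsilon\ell^{1/2})$. The initial norm of $v$ becomes at most $Ch$, and (25) again gives $c_0(\log k)^{-7}$. The Proposition is proved.

## V. Unbounded solutions from short waves

For an integer $n$, let $\mathcal G_n\subset\mathcal X$ be the set of data for which

$$\|\Pi_kv(T_k)\|_2>\tfrac12c_0(\log k)^{-7}\quad\text{for some }k\ge n. \tag{26}$$

It is open by Theorem 1. We show that it is dense by placing the wave of Sec. IV far from a given solution.

Let $\mathbf u_0\in\mathcal X$. Fix $k\ge n$ so large that $\mathbf r=\mathbf u^k(0)-(1,0)$ is as small in $H^1$ as we wish. Since $|u_*|\to1$ and $u_*'\to0$ at infinity, there are $x_j\to\infty$ and $\vartheta\in\mathbb R$ such that $u_*(\cdot+x_j)\to e^{i\vartheta}$ locally uniformly. Consider the data

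$$\mathbf u_0+e^{i\vartheta}\mathbf r(\cdot-x_j). \tag{27}$$

Let $\mathbf u_j=(u_j,v_j)$ be the corresponding solutions, translated to the left by $x_j$. Then $\mathbf u_j(0)\to e^{i\vartheta}\mathbf u^k(0)$ locally uniformly.

By Theorem 1, $\mathcal N(\mathbf u_j(t))$ is bounded on $[0,T_k]$, uniformly in $j$. By (2), $\partial_t\mathbf u_j$ is then bounded in $H^{-1}$. Hence $\mathbf u_j(t)-\mathbf u_j(0)$ is bounded in $H^1$ and Lipschitz in $t$ with values in $H^{-1}$. By interpolation and the Arzelà–Ascoli theorem, a subsequence of $\mathbf u_j$ converges locally uniformly on $\mathbb R\times[0,T_k]$.

The limit solves (2), lies in $(e^{i\vartheta},0)+L^\infty_tH^1_x$, and has initial value $e^{i\vartheta}\mathbf u^k(0)$. Solutions in this class are unique, by Gronwall's inequality for the $L^2$ norm of a difference. So the limit is $e^{i\vartheta}\mathbf u^k$.

In particular $v_j(T_k)\to e^{i\vartheta}v^k(T_k)$ weakly in $L^2$ along the subsequence, and

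$$\liminf_j\|\Pi_kv_j(T_k)\|_2\ge c_0(\log k)^{-7}.$$

This seminorm is translation invariant, so some of the data (27) belong to $\mathcal G_n$. Thus $\mathcal G_n$ is dense.

By Baire's theorem, $\bigcap_n\mathcal G_n$ is a dense $G_\delta$ set. Each of its elements satisfies (26) along a sequence $k\to\infty$, and at the times $t=T_k$

$$\|v(t)\|_{H^s}\ge\tfrac12c_0\,(k/2)^s(\log k)^{-7}.$$

We have $k\le t$. For $\sigma=-1$ we have $k\ge2t(\log t)^{-9}$, and for $\sigma=0$ we have $k=(2t)^{1/3}$. Substituting these values proves Theorem 2.

## VI. Conclusion

We have proved that finite-energy waves on the dark soliton background of the CGNLS system exist for all time, whatever the strength of four-wave mixing. They are all bounded in the energy norm exactly when $|b|^2<ac$. For $|b|^2>ac$ the gradient grows at most linearly in time, and generic solutions attain this rate up to a logarithmic factor. The threshold is invisible in the soliton profiles of [2] and in the linearized equations, and it can be crossed by changing $\operatorname{Im}b$ alone.

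Some questions remain open. We have not removed the logarithmic factor, and at $|b|^2=ac$ we have only confined the exponent to $[1/3,1/2]$. Our lower bounds hold along sequences of times and for generic $H^1$ data. The construction uses long waves placed far out, and it says nothing about rapidly decaying perturbations. The focusing background, which carries the breathers and rogue waves of [2], has not been treated here.

## Appendix: Conservation law for the Riccati density

We prove the second identity in (11). Regard $\mathbf u$ as a column, and put $\mathbf u^\sharp=(u^*,\sigma v^*)$ and $\Sigma=\operatorname{diag}(1,-1,-1)$. The Lax matrices are

$$
\mathsf Q=\begin{pmatrix}0&\mathbf u^\sharp\\ \mathbf u&0\end{pmatrix},\qquad 
\mathsf A=\frac\kappa2\Sigma+\mathsf Q,\qquad 
\mathsf B=-i\big[\kappa\mathsf A+\Sigma(\mathsf Q_x-\mathsf Q^2+1)\big].
$$

Since $\Sigma\mathsf Q=-\mathsf Q\Sigma$ and $\mathsf Q^3=(V+1)\mathsf Q$, Eq. (2) gives

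$$\mathsf A_t-\mathsf B_x+[\mathsf A,\mathsf B]=\mathsf Q_t+i\Sigma(\mathsf Q_{xx}-2V\mathsf Q)=0 .$$

For the column $\Psi=(1,\Gamma)$, Eq. (4) reads $\Psi_x=(\mathsf A-\frac\kappa2-\rho)\Psi$. The first entry of $\mathsf B\Psi$ is

$$\chi=-i\Big(\frac{\kappa^2}2+\kappa\rho+\langle\mathbf u_x,\Gamma\rangle-V\Big).$$

Hence $\Psi_t-\mathsf B\Psi+\chi\Psi$ has the form $(0,Z)$, and $Z$ is bounded in $x$. Differentiating in $x$ and using the zero-curvature equation, we find

$$(0,Z)_x=\Big(\mathsf A-\frac\kappa2-\rho\Big)(0,Z)+(\chi_x-\rho_t)\Psi .$$

The first entry gives $\rho_t-\chi_x=\langle\mathbf u,Z\rangle$. The other two then give

$$Z_x+\kappa Z=-\rho Z-\langle\mathbf u,Z\rangle\Gamma .$$

By (5), $Z=0$. Therefore $\rho_t=\chi_x$, and the real part of this equation is the required identity.
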